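# The infinite families of uniform 4-polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that all but finitely many uniform 4-polytopes, with star faces and self-intersections permitted, are duoprisms or antiprismatic prisms. We describe the vertices as an orbit depending on a few parameters, so that each incidence holds either identically or only at critical values. Any further infinite family would then persist to extreme values of these parameters, where we show that it cannot exist. We also construct infinitely many uniform 5-polytopes which are not products, so the result does not extend to the next dimension.

## 1 Introduction

A polyhedron is uniform if its faces are regular polygons and its symmetries act transitively on its vertices. The convex examples were known to Kepler: the Platonic and Archimedean solids, the prisms and the antiprisms. In 1954 Coxeter, Longuet-Higgins and Miller [4] allowed star faces and self-intersections, and listed 75 polyhedra besides the two infinite families. Sopov [12] and Skilling [11] proved that nothing was missing.

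In four dimensions, the convex uniform polytopes were enumerated by Conway and Guy [3], and Möller [8] gave a full proof. The nonconvex case has been pursued mainly by Bowers, Olshevsky, Johnson and their collaborators. It contains two infinite families, the *duoprisms* and the *antiprismatic prisms*. Liu's survey [6] records 1849 further examples, and more have been found since.

To our knowledge, it has remained open whether these further examples are finite in number. The closest result we know is due to Self [10], who proves that the convex polytopes of a given dimension with regular 2-faces form explicit families with finitely many exceptions. Without convexity, the angles around an edge no longer limit how many cells meet there, and a different method is needed. We prove the following.

**Theorem 1.1.** *Up to similarity, only finitely many uniform 4-polytopes, as defined in Section 2, are neither duoprisms nor antiprismatic prisms.*

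**Theorem 1.2.** *There are infinitely many uniform 5-polytopes which are not Cartesian products of polytopes of lower dimension.*

Our starting point is Hill's enumeration of the noble polyhedra [5]. Hill sorts the orbits of point groups into parametrized types and notes that coplanarity is a polynomial condition on the parameters. It therefore holds throughout a type or only at *critical* locations. We apply this principle to the conditions that make cells fit together. Since infinitely many groups must be handled at once, we let the group vary with the parameters too.

Section 3 deals with polytopes whose faces have a bounded number of sides, where the parameter is the circumradius. Section 4 deals with large faces, where the parameters are angles. No new computer calculation is used.

## 2 Definitions

### 2.1 Abstract polytopes and realizations

We take abstract polytopes as in [7], and extend the nondegeneracy conditions of [5] to higher rank.

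**Definition 2.1.** A *$d$-polytope* is a finite abstract polytope of rank $d$, with an injective map from its vertices to $\mathbb R^d$, such that:

- The vertices of an element of rank $j$ have an affine hull of dimension $j$.
- No two edges, and no two elements of rank 2, have the same vertex set.
- Two elements of rank $j$ lying between the same elements of ranks $j-1$ and $j+1$ have different affine hulls.

Elements of rank 2 are *faces* and those of rank 3 are *cells*. Two cells of a 4-polytope which share a face are *neighbors*. By the last condition, neighbors lie in different hyperplanes.

**Definition 2.2.** A polytope is *uniform* if its faces are regular convex or star polygons and each element of rank at least 3, including the whole polytope, is vertex-transitive under its own symmetry group.

We scale all edges to length 1 and place the centroid of the vertices at the origin. The vertices then lie on a sphere about the origin, whose radius we call $\rho$. The center of a face or cell is the point of its affine hull nearest the origin. A face is determined by its circumcircle and one vertex.

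### 2.2 Properties

Let $\varphi\in(0,2\pi/3)$ be a rational multiple of $\pi$ other than $\pi/2$, and put
$$\tau=\tfrac12\tan\tfrac\varphi2,\qquad r=\frac1{2\sin\varphi}=\frac1{8\tau}+\frac\tau2,\qquad h=\sqrt{\tfrac34-\tau^2}.\tag{1}$$
The *antiprism* $A(\varphi)$ has vertices $(re^{ik\varphi},(-1)^kh/2)\in\mathbb C\times\mathbb R$ for $k\in\mathbb Z$. Its faces are two bases and the triangles on three consecutive vertices. The height $h$ determines $\varphi$. The only other antiprism with the same base is $A(\pi-\varphi)$, when this exists.

**Theorem 2.3** ([4, 11, 12]). *Apart from prisms and antiprisms there are finitely many uniform polyhedra. Each of these has at most 120 vertices, and its symmetry group contains the rotation group of a regular tetrahedron. Those with at most 8 vertices are the tetrahedron and the tetrahemihexahedron.*

Here the cube counts as a prism and the octahedron as an antiprism. The tetrahemihexahedron consists of four alternate triangles of an octahedron and its three equatorial squares.

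**Lemma 2.4.** *Suppose a complex-valued affine function has the same modulus at five points of a circle. In terms of the angle $\theta$ on that circle, the function is $c$, $ce^{i\theta}$ or $ce^{-i\theta}$.*

*Proof.* Write it as $c_0+c_1e^{i\theta}+c_{-1}e^{-i\theta}$. Its squared modulus is a trigonometric polynomial of degree at most 2, and so is constant. Hence $c_1\bar c_{-1}=0$ and $c_1\bar c_0+c_0\bar c_{-1}=0$, so at most one coefficient is nonzero. ∎

**Lemma 2.5.** *Let two neighbors with common face $R$ have the same circumradius $\rho_1<\rho$. Then their centers are distinct. For fixed $\rho_1$, their midpoint is within $O(1/\rho)$ of the center of $R$.*

*Proof.* Let $c_R$ be the center of $R$. Each cell center $c$ lies in the plane through the origin orthogonal to $R$, and satisfies $c\cdot c_R=|c|^2=\rho^2-\rho_1^2$. A nonzero center determines the hyperplane of its cell, so the two centers differ. They are therefore mirror images in the line $\mathbb Rc_R$. The estimate follows from $|(c-c_R)\cdot c_R|\le\rho_1^2$. ∎

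## 3 Methodology

### 3.1 Cells

The vertices of our polytopes will often lie on one or two tori, which leaves few possible cells.

**Lemma 3.1.** *If the vertices of a uniform polyhedron lie on a quadric other than its circumsphere, it is a prism, antiprism, tetrahedron or tetrahemihexahedron.*

*Proof.* Suppose it is not a prism or antiprism. Choose coordinates in which its symmetries include the even sign changes and the cyclic shift. The polynomials of degree at most 2 vanishing on the vertices form an invariant space. Split this space under the sign changes and reduce by the equation of the sphere. We find a nonzero member of the form $\alpha x+\beta yz$ or $\alpha x^2+\beta y^2+\gamma z^2$.

In the first case, the cyclic shifts give $\alpha x^2=\alpha y^2=\alpha z^2$, and give $xy=yz=zx=0$ if $\alpha=0$. In the second case, their sum gives $\alpha+\beta+\gamma=0$, and then the shifts give $x^2=y^2=z^2$. Either way there are at most 8 vertices, and Theorem 2.3 applies. ∎

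**Lemma 3.2.** *If the vertices of a uniform polyhedron lie in two parallel planes, it is in one of the following positions.*

| Polyhedron | Position | Distance between the planes |
|---|---|---|
| prism | a base in each plane | $1$ |
| antiprism | a base in each plane | $h<\sqrt3/2$ |
| triangular prism | a square in one plane | $\sqrt3/2$ |
| tetrahedron or tetrahemihexahedron | a triangle in one plane | $\sqrt{2/3}$ |
| tetrahedron | an edge in each plane | $1/\sqrt2$ |

*Proof.* Lemma 3.1 applies. A base with at least five sides has three vertices in one plane, and so lies in it. Any square on the vertices has an edge parallel to the planes. This fixes the position of the cube, the square antiprism and the vertex set of the octahedron. The tetrahedron and triangular prism are immediate. ∎

**Lemma 3.3.** *Let $F\subset\mathbb R^3$ be a uniform polyhedron whose faces have at most $N$ sides. Let $z:\mathbb R^3\to\mathbb C$ be a surjective affine map with $|z|$ constant on the vertices. Suppose no ratio of values of $z$ at vertices is a root of unity of order between $2$ and $N$. Then $F$ is a tetrahedron, or a triangular prism whose lateral edges are collapsed by $z$.*

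*Proof.* Lemma 3.1 applies, and $z$ collapses exactly one direction. By Lemma 2.4, a face with $n\ge5$ sides would give a ratio of order $n$.

A square on the vertices maps to a parallelogram inscribed in a circle. It cannot be a rectangle, since no ratio is $-1$. So it is degenerate, and two edges of the square have the collapsed direction. The squares on the vertices of a cube, an octahedron or a square antiprism have no common edge direction. Those of a triangular prism share only the lateral one. ∎

### 3.2 Vertices

A subgroup of $O(4)$ is *toroidal* if it preserves an unordered pair of orthogonal planes $\Pi,\Pi'$. We then write points as $(z,y)\in\Pi\oplus\Pi'=\mathbb C^2$. The unordered pair $\{|z|,|y|\}=\{r,r'\}$ is constant on each orbit, so an orbit lies on at most two tori.

Write rotations of $\mathbb R^4$ as $x\mapsto pxq^{-1}$ with unit quaternions $p,q$. For the rotations in a group $G$, the images of $p$ and $q$ in $SO(3)$ form the *left* and *right* groups of $G$. A finite subgroup of $SO(3)$ either preserves a line or is irreducible of order at most 60. This gives the usual three cases; see [9] for much more detail.

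1. Both groups are irreducible. Then $|G|\le14400$.
2. Exactly one is irreducible, say the left group, and the right group preserves $\mathbb Rj$. We call $G$ *tubical*. Here $G\le SO(4)$, since a map reversing orientation exchanges the two sides. The Hopf map $\eta(x)=xjx^{-1}$ satisfies $\eta(pxq^{-1})=\pm p\,\eta(x)p^{-1}$. Its fibers on a sphere are great circles, so an orbit lies on at most 120 great circles.
3. They preserve lines $\mathbb Ri$ and $\mathbb Rj$, for imaginary units $i,j$. If some element of $G$ reverses orientation, choose $j$ so that this element conjugates left multiplication by $i$ to right multiplication by $j$. Then $G$ preserves the pair of eigenplanes of $x\mapsto ixj$, and is toroidal. This case does not need $G$ to be finite.

We will use a theorem of Beukers and Smyth, which sharpens one of Ihara, Serre and Tate.

**Theorem 3.4** ([1]). *Let $f\in\mathbb C[x^{\pm1},y^{\pm1}]$ have a Newton polygon of area $V>0$, and no factor $x^jy^k-c$ with $(j,k)\ne(0,0)$ and $c\neq 0$. Then $f$ vanishes at no more than $22V$ pairs of roots of unity.*

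**Lemma 3.5.** *In a uniform 4-polytope with $\rho^2\ne\frac12$, the number of cells at a vertex is bounded by an absolute constant.*

*Proof.* A face is determined by two of its edges at a vertex $v$, so it suffices to bound the number of vertices $w$ adjacent to $v$. These satisfy $v\cdot w=\rho^2-\frac12\neq0$. In case 1 there is nothing to prove. In case 2 each great circle contains at most two solutions.

In case 3 we have $rr'\ne0$, as otherwise some edge would join $\Pi$ to $\Pi'$ and give $v\cdot w=0$. The symmetries which rotate both planes form a subgroup of index at most 8. On each of its orbits the equation reads
$$\operatorname{Re}(ct)+\operatorname{Re}(c't')=\rho^2-\tfrac12,$$
where $c,c'\ne0$ are fixed and $t,t'$ are roots of unity. The left side is not a nonzero constant along any curve $(t_0e^{ij\theta},t_0'e^{ik\theta})$ with $(j,k)\ne(0,0)$. Nor is it along a complex translate of such a curve, by the same comparison of coefficients. So there is no binomial factor, and Theorem 3.4 allows at most 44 solutions. ∎

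### 3.3 Varying the circumradius

Fix $N$, and let $\mathcal F$ be the finite set of uniform polyhedra whose faces have at most $N$ sides. Center each $F\in\mathcal F$ in $\mathbb R^3$, let $\rho_F$ be its circumradius, and put
$$F_\rho=F\times\Big\{\sqrt{\rho^2-\rho_F^2}\Big\}.$$
A cell of type $F$ in a polytope of circumradius $\rho$ is $gF_\rho$ for some $g\in O(4)$.

A *gluing matrix* is an orthogonal matrix carrying a face of some $F_\rho$, not centered at the origin, onto a face of some $F'_\rho$. Such a face spans a linear subspace of dimension 3. The matrix is therefore determined by its determinant and the correspondence between vertices, and there are finitely many gluing matrices. For $\rho>\rho_F,\rho_{F'}$, their entries are real-analytic algebraic functions of $\rho$.

**Lemma 3.6.** *For each $\rho$, finitely many uniform 4-polytopes have circumradius $\rho$ and all cells in $\mathcal F$.*

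*Proof.* An edge lies in at most one face centered at the origin, because it determines the circumcircle of such a face. We can thus bypass any such face by going around one of its edges. Put one cell in the position $F_\rho$. Every other cell is then placed by a product of gluing matrices.

All vertices therefore have coordinates in a fixed finitely generated field $k$, and the symmetry group lies in $GL_4(k)$. Only finitely many roots of unity have degree at most 4 over $k$, so traces of symmetries lie in a fixed finite set $S$. A symmetry is determined by its trace inner products with at most 16 symmetries spanning the same space as the group. Hence the group has order at most $|S|^{16}$.

The numbers of vertices and cells are thus bounded, and each cell has finitely many possible positions. ∎

An algebraic function of $\rho$ that is analytic on an interval either vanishes identically there or has finitely many zeros, its *critical* radii. This lets us turn infinitely many polytopes into a continuous family.

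**Lemma 3.7.** *Suppose infinitely many uniform 4-polytopes have all cells in $\mathcal F$. Then for every large $\rho$ there are polyhedra $C_1,\dots,C_m$ of types in $\mathcal F$, inscribed in the sphere of radius $\rho$ with a common vertex $v$, and a finitely generated group $G_\rho\le O(4)$, such that:*

*(a) The $C_j$ vary continuously with $\rho$ and meet in a fixed pattern, that of the cells at a vertex of a 4-polytope. Neighbors lie in different hyperplanes.*

*(b) Each generator of $G_\rho$ moves $v$ a distance 1.*

*(c) For each vertex $x$ of $C_j$, some element of $G_\rho$ takes $x$ to $v$ and $C_j$ to some $C_l$.*

*(d) $G_\rho$ is toroidal.*

*Proof.* By Lemma 3.6 we can choose polytopes $P_i$ with distinct circumradii $\rho_i\ne1/\sqrt2$. We may assume that they use the same cell types, and that each $\rho_i$ exceeds the largest circumradius $\rho_*$ of these types.

Let $C_j=g_jF_{j,\rho_i}$ be the cells at a vertex $v$ of $P_i$, with $g_1=1$. By Lemma 3.5 their number is bounded, so each $g_j$ is a product of boundedly many gluing matrices. For each vertex $w$ adjacent to $v$, choose a symmetry $\gamma_w$ taking $v$ to $w$. It takes some $C_j$ to a cell $C_k$ containing the edge $vw$. So $\gamma_w=g_k\sigma g_j^{-1}$, where $\sigma$ is a symmetry of the model $F_j$.

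The $\gamma_w$ generate a vertex-transitive group, and (c) holds with words of bounded length in them. Pass to a subsequence on which all these words and the pattern of incidences are the same. The words define $v$, $C_j$ and $\gamma_w$ for every $\rho>\rho_*$. Let the $\gamma_w$ generate $G_\rho$. The equations in (a), (b) and (c) hold at infinitely many radii, and hence identically. The hyperplanes of neighbors coincide only at critical radii.

For (d), we may assume that all $G_{\rho_i}$ fall under the same case of Section 3.2. We use three observations.

- A subgroup of $SO(3)$ preserves a line exactly when its matrices span a space of dimension less than 9, by Burnside's theorem. This is the vanishing of determinants, so it persists from the $\rho_i$ to all $\rho$.
- If a representation has image of bounded order at the $\rho_i$, we may assume that its relations and its character are independent of $i$. They then persist to all $\rho$.
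- Suppose an orthogonal group of order at most $B$ fixes no nonzero vector, and its generators move $x$ by at most $\varepsilon$. Averaging over the orbit gives $|x|\le B\varepsilon$.

In case 1, the group $G_{\rho_i}$ fixes no nonzero vector, because its orbit of $v$ lies in no hyperplane. The observations give $\rho\le14400$ for all $\rho>\rho_*$, which is absurd.

In case 2, the right group of $G_\rho$ preserves a line and the left group remains finite and irreducible. So $G_\rho$ acts on the image of $\eta$ through an irreducible group of order at most 120. Its generators move the unit vector $\eta(v)$ by $O(1/\rho)$, which is impossible for large $\rho$.

Hence case 3 holds, and it persists. ∎

In the next two lemmas, *cells* are the images of the $C_j$ under $G_\rho$. By (a) and (c), every cell has a neighbor across each face, and all vertices lie in one orbit.

**Lemma 3.8.** *For large $\rho$, some generator of $G_\rho$ exchanges $\Pi$ and $\Pi'$.*

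*Proof.* Otherwise all vertices have $|z|=r$ and $|y|=r'$, where we may assume $r\ge\rho/\sqrt2$.

First suppose that a cell $C$ projects into a line of $\Pi$. Its hyperplane is the product of this line with $\Pi'$, so its vertices lie in two translates of $\Pi'$ and its center has $y=0$. There are finitely many possibilities for $C$ with these two planes marked, and each determines $r'$.

Take a face $R$ of $C$ not parallel to $\Pi'$. Let $x$ be a vertex of the neighbor across $R$ lying outside the hyperplane of $C$. Then
$$x=x_0+\lambda(n\cos\delta+\nu\sin\delta).$$
Here $x_0$ lies in the plane of $R$, the unit vector $n$ is normal to $R$ within $C$, and the unit vector $\nu\in\Pi$ is normal to $C$. There are finitely many possibilities for $x_0$ and $\lambda>0$. Since $y(n)\ne0$, the equation $|y(x)|=r'$ allows at most two values of $\cos\delta$. Thus $C\cup\{x\}$ has finitely many possible shapes, and each determines $\rho$. So this does not happen for large $\rho$.

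Every cell now projects onto a two-dimensional set, with vertices in a short arc. By Lemma 3.3, each cell is a tetrahedron or a triangular prism with lateral edges parallel to $\Pi'$.

Suppose prisms occur. Among the edges of their triangles choose one, $ab$, with the longest projection to $\Pi$. Let $H$ be the component of $z$ along $z(a)+z(b)$, and put $H_0=H(a)=H(b)>0$. The neighbor across the square on $ab$ is a second prism with the same lateral direction. Let $abw$ and $abw'$ be their triangles. By maximality, $z(w)$ and $z(w')$ lie on the short arc from $z(a)$ to $z(b)$, so $H(w),H(w')\ge H_0$.

Project along the lateral direction, which does not change $H$. The four points then lie on a sphere of squared radius $\rho^2-\frac14$ in a 3-space, with $w\ne w'$. Taking inner products with $a$ and $b$ gives
$$w+w'=\frac{4\rho^2-3}{4\rho^2-2}\,(a+b).$$
Applying $H$ gives $H(w)+H(w')<2H_0$, a contradiction.

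So all cells are tetrahedra. Choose $ab$ among all edges with the longest projection, and define $H$ as before. Every triangle $abw$ has $H(w)\ge H_0$. The remaining vertices of two neighbors on this triangle satisfy
$$w_1+w_2=\lambda(a+b+w),\qquad \lambda=\frac{2\rho^2-1}{3\rho^2-1}<\frac23 .$$
One of them therefore has $H(w_k)\le\frac32\lambda H(w)$. Repeating this with the triangle $abw_k$ eventually gives a value below $H_0$, again a contradiction. ∎

**Lemma 3.9.** *For large $\rho$, no generator of $G_\rho$ exchanges $\Pi$ and $\Pi'$.*

*Proof.* Suppose one does, for a sequence $\rho\to\infty$. Put $r=|z(v)|$ and $r'=|y(v)|$. By (b) we have $|r-r'|\le1$, so both radii tend to infinity. Let $n\in\Pi$ and $n'\in\Pi'$ be the unit vectors along the components of $v$. Pass to a subsequence on which $n$, $n'$ and the translated cells $C_j-v$ converge, and $r'-r\to\delta$.

For a vertex $x$ of $C_j$, the components of $x-v$ along $n,n'$ tend to $(0,0)$ or $(\delta,-\delta)$, according to the torus containing $x$. So $\delta\ne0$, and the limit cells lie in a common 3-space with their vertices in two common parallel planes. We call these planes horizontal, and measure heights so that they are at 0 and 1.

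A face is horizontal when its vertices lie on one torus, and $G_\rho$ preserves this property. By (c), we may therefore assume that any face under discussion contains $v$. By Lemma 2.5, limit neighbors with equal circumradii have centers symmetric about the center of their common face.

All cell centers lie strictly between the planes. Neighbors across a horizontal face must therefore have different circumradii. In Lemma 3.2, however, a horizontal face and the distance between the planes determine the cell, except for triangles at distance $\sqrt{2/3}$. So the only cells are tetrahedra, octahedra and tetrahemihexahedra. The last would be neighbors of one another across squares through their centers, which Lemma 2.5 excludes.

Suppose the distance is $1/\sqrt2$. Then all cells are tetrahedra with centers at height $\frac12$, while their faces have centers at height $\frac13$ or $\frac23$. This is impossible.

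So the distance is $\sqrt{2/3}$. Consider a slanted triangle, say with center at height $\frac23$. A tetrahedron containing it has center at height $\frac34$, and an octahedron has center at height $\frac12$. The two cells on it must thus be of different types, and they lie on opposite sides of it. Hence the limit cells around a slanted edge $vw$ all turn in the same direction.

Return to finite $\rho$, and project to the plane orthogonal to $v$ and $w$. The third vertices of the triangles on $vw$ land on a circle of squared radius
$$\frac{3\rho^2-1}{4\rho^2-1}.$$
They form a closed polygon with sides $1$ and $\sqrt2$. By continuity its central angles have the same sign for all large $\rho$. As the radius strictly increases with $\rho$, their sum is strictly monotone. But the sum is always a multiple of $2\pi$, a contradiction. ∎

Lemmas 3.8 and 3.9 contradict each other, so the hypothesis of Lemma 3.7 is false.

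**Theorem 3.10.** *For each $N$, only finitely many uniform 4-polytopes have no face with more than $N$ sides.*

## 4 Large faces

### 4.1 Existing examples

A *duoprism* is a Cartesian product of two regular convex or star polygons. An *antiprismatic prism* is a product $A(\varphi)\times[0,1]$. In both families, prisms and antiprisms are joined along their bases into rings. We first show that any sufficiently large face produces such a ring.

Call a face *large* if it has more than 14400 sides. Call a cell *large* if it has a large face, and *small* otherwise. Large cells are prisms or antiprisms, and there are finitely many types of small cell.

**Lemma 4.1.** *A uniform 4-polytope with a large face has a toroidal symmetry group, and each large face is parallel to $\Pi$ or $\Pi'$.*

*Proof.* A large face is one of two parallel bases of a cell. At least one of these, $X$, is not centered at the origin. The group has order greater than 14400. It is not tubical, since the circumcircle of $X$ meets each great circle at most twice. So it is toroidal, and five vertices of $X$ lie on one torus. Apply Lemma 2.4 to $z$ and $y$. Since the center of $X$ is nonzero, one of them is constant on $X$. ∎

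Fix a large face $X$ of radius $r$, name the planes so that $X$ is parallel to $\Pi$, and put $r'^2=\rho^2-r^2$. Every vertex of the polytope satisfies
$$\{|z|^2,|y|^2\}=\{r^2,r'^2\}.\tag{2}$$
Passing repeatedly from a base to the opposite base gives a cycle of large cells, the *ring* of $X$. Its bases have centers $y_j\in\Pi'$ with $|y_j|=r'$. The distances $|y_{j+1}-y_j|$ are the heights of its cells. Also $y_{j+1}\ne y_{j-1}$, since neighbors lie in different hyperplanes.

**Lemma 4.2.** *The neighbor across a lateral face of a ring cell is either small, or a prism with bases parallel to $\Pi'$ which is attached along a square.*

*Proof.* A large neighbor with bases parallel to $\Pi$ would lie in the same hyperplane as the ring cell. If its bases are parallel to $\Pi'$, the common face has two orthogonal edges, and so is a square. ∎

### 4.2 Typical sequences

We now need several parameters at once, so we adapt Hill's notion of a typical orbit to sequences.

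**Definition 4.3.** A sequence in $\mathbb C^m$ is *typical* if every polynomial vanishes either at all of its terms or at finitely many.

Every sequence has a typical subsequence: take the terms in a minimal algebraic set containing infinitely many of them. The polynomials vanishing on a typical sequence form a prime ideal. Its coordinates can thus be regarded as elements of a field $K\supset\mathbb C$. We pass to typical subsequences without comment whenever new quantities are introduced.

We take limits in $K$ by means of places which are the identity on $\mathbb C$, much as in the proof of the bellows conjecture in [2]. We write $f\to c$ if the place sends $f$ to $c$. Places of subfields extend to $K$, so a nonconstant element can be sent to any chosen value in $\mathbb C\cup\{\infty\}$. Below, "imaginary" includes zero.

**Lemma 4.4.** *If $t,t'\in K$ are nonconstant and all their terms are roots of unity, some place sends both into $\{0,\infty\}$.*

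*Proof.* This is clear if they are algebraically independent. Otherwise they satisfy an irreducible polynomial with infinitely many zeros at roots of unity. By Theorem 3.4 it is a binomial; this is automatic if its Newton polygon has area zero. So $t^jt'^k$ is constant for some $j,k\ne0$, and any place with $t\to\infty$ will do. ∎

### 4.3 Completeness of the families

**Theorem 4.5.** *If $X$ has sufficiently many sides and its ring consists of prisms, the polytope is a duoprism.*

*Proof.* The $y_j$ are the vertices of a regular polygon $Y$ with unit edges. Suppose every neighbor across a lateral square of the ring is a prism with bases parallel to $\Pi'$. These neighbors are then the cells $e\times Y$, for the edges $e$ of $X$. Together with the ring they cover each of their faces twice. By connectedness, the polytope is $X\times Y$.

Otherwise some lateral square has a small neighbor $F$ which is not such a prism. Suppose this happens for a sequence of polytopes in which the number of sides of $X$ tends to infinity. There are roots of unity $t,t'$ with
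$$r^2=\frac1{2-t-t^{-1}},\qquad r'^2=\frac1{2-t'-t'^{-1}},$$
and $t$ is nonconstant.

Rotate the two planes so that the square has vertices $(a\pm\frac i2,\,b\pm\frac i2)$, with $a,b$ real. Then $a^2=r^2-\frac14$ and $b^2=r'^2-\frac14$. A vertex $(p+is,\,q+iu)$ of $F$ has distance $D$ from the plane of the square, where
$$(p-a)^2+(q-b)^2=D^2.\tag{3}$$
As $F$ is small, we may assume that $s,u,D$ are real constants for each vertex.

If $t'$ is nonconstant, Lemma 4.4 gives a place with $r,r'\to0$. By (2), all of $a,b,p,q$ go to imaginary numbers. Then (3) gives $D^2\le0$ for every vertex of $F$, which is absurd.

So $r'$ and $b$ are constant, while $a$ is not. If a vertex has $|z|=r'$, then $p$ is constant and $q^2=r^2-u^2$. Dividing (3) by $a^2$ and letting $a\to\infty$ gives $2=0$.

Hence every vertex of $F$ has $|z|=r$ and $|y|=r'$. Now $q$ is constant, and by (3) so is $p-a$. Since $(p-a)(p+a)=\frac14-s^2$ is also constant, we get $p=a$ and $s=\pm\frac12$. So the vertices of $F$ lie in two translates of $\Pi'$ at distance 1. By Lemma 3.2, $F$ is a prism with bases in them, a contradiction. ∎

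**Theorem 4.6.** *If $X$ has sufficiently many sides and its ring contains an antiprism, the polytope is an antiprismatic prism.*

*Proof.* Take a sequence of counterexamples in which the number of sides tends to infinity. In each, choose an antiprism $A(\varphi)$ of the ring, of height $2r'$ if there is one. Let $F$ be the neighbor across one of its triangles. If possible, choose $F$ not to be a triangular prism with lateral edges parallel to $\Pi'$. By Lemma 4.2, $F$ is small.

The quantities $t=e^{i\varphi}$, $\tau$ and $h$ of (1) are nonconstant. We may take the triangle to be
$$v_1=(re^{-i\varphi},y_0),\quad v_2=(re^{i\varphi},y_0),\quad v_3=(r,y_1),\qquad y_0=b-\tfrac{ih}2,\quad y_1=b+\tfrac{ih}2,$$
where $b^2=r'^2-h^2/4$. Put $a=r\cos\varphi=r-\tau$. Any vertex $(p+is,\,q+iu)$ of $F$ can be written as
$$p=a+m\tau+Ah,\qquad u=-\tfrac h2+mh-A\tau,\qquad q=b+B .$$
Here $s,m$ locate its projection to the plane of the triangle. We may assume that they and its distance $D$ from that plane are real constants. Then
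$$\tfrac34A^2+B^2=D^2,\qquad \frac h{8\tau}A+bB\ \text{ is constant}.\tag{4}$$
The second statement follows by expanding $|z|^2+|y|^2=\rho^2$ and using $a\tau-h^2/2=-\frac14$.

*Step 1. No place sends $t$ into $\{0,\infty\}$ and $r'$ to $0$.*

At such a place $r\to0$ and $h\to\pm1$, while each of $\tau,a,b$ goes to $\pm i/2$. Take a vertex with $D\ne0$. By (2) the value of $p$ is imaginary, and hence so is that of $A$. The value of $u$ is then real. By (4), that of $B$ is real and nonzero. So the value of $q=b+B$ is not imaginary, contradicting $q^2+u^2\to0$.

*Step 2. The shape of the ring.*

By Step 1 we may assume $r\ne r'$. A symmetry taking one vertex of the ring to another then preserves $\Pi$, and so takes the base through the first to the base through the second. Thus the symmetries of the ring act transitively on its bases. It follows that $|y_{j+1}-y_{j-1}|$ is independent of $j$, and that the heights alternate between $h$ and some
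$$\ell\in\{1,h,h'\},\qquad h'^2=\frac34-\frac1{16\tau^2},$$
where $h'$ is the height of $A(\pi-\varphi)$.

Write $y_{j+1}=e^{i\psi_j}y_j$. Then $\psi_{j+1}\equiv\pm\psi_{j-1}$ and $\cos(\psi_j+\psi_{j+1})=\cos(\psi_j+\psi_{j-1})$. If a minus sign occurs, then $\sin\psi_j\sin\psi_{j-1}=0$, so some height equals $2r'$. By our choice of antiprism, this means
$$2r'\in\{1,h\}.\tag{5}$$
Otherwise the $\psi_j$ have period 2. As the ring closes, the angle $c$ of the triangle $y_0y_1y_2$ at $y_1$ is then a rational multiple of $\pi$, and
$$4r'^2\sin^2c=h^2+\ell^2-2h\ell\cos c.\tag{6}$$
Here $c$ is constant. If it were not, we could apply Lemma 4.4 to $t$ and $e^{ic}$. Since $h$ and $\ell$ stay finite at that place, (6) would give $r'\to0$, contrary to Step 1.

Now fix a place with $\tau\to0$. Then $r\to\infty$, $8\tau r\to1$, $h^2\to\frac34$ and $h'^2/r^2\to-4$. Let $\sigma$ be the value of $r'^2/r^2$, which is also that of $b^2/r^2$. If (6) holds with $\ell=h'$, then $\sigma=-1/\sin^2c$. In all other cases $\sigma=0$.

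*Step 3. The case $\sigma\ne-1$.*

Suppose $A\to\infty$ for some vertex. The first part of (4) gives $(B/A)^2\to-\frac34$. Dividing the second part by $rA$ and comparing the squares of its two terms gives $\frac34=-\frac34\sigma$, which is excluded.

So $A$ stays finite, and $p/r\to1$ for every vertex of $F$. As $\sigma\ne1$, (2) shows that $|z|=r$ at all these vertices. Moreover $z/r\to1$, so no ratio of their $z$-coordinates is identically a root of unity other than 1. Lemma 3.3 therefore applies to all but finitely many terms of the sequence. It leaves two possibilities.

- $F$ is a tetrahedron. Its fourth vertex has $s=0$, and hence $z=r$. The $y$-coordinate of this vertex is at distance $h$ from $y_0$ and 1 from $y_1$. So $r'^2=h^4/(4h^2-1)$.
- $F$ is a triangular prism with lateral edges parallel to $\Pi'$. These edges are orthogonal to $y_1-y_0$. So $b=\pm\frac12$, the lateral edge vector is $e=(0,-2b)$, and $r'^2=(1+h^2)/4$.

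Both expressions are finite at our place, so $\sigma=0$. By (5) or (6), $r'^2$ is then a polynomial in $h$. This excludes the tetrahedron. Comparing coefficients shows that (6) holds with $\ell=1$ and $c=\pi/2$.

By the choice of $F$, the neighbor across every triangle of $A(\varphi)$ is the prism swept out by $e$. The $y_j$ form a rectangle with sides $h$ and 1. So the ring consists of $A(\varphi)$, the two prisms swept out from its bases by $e$, and $A(\varphi)+e$. These cells together cover each of their faces twice. The polytope is therefore an antiprismatic prism, a contradiction.

*Step 4. The case $\sigma=-1$.*

Here $\ell=h'$ and $c=\pi/2$, so (1) and (6) give $\rho^2=\frac12$. Thus $v_1,v_2,v_3$ are orthogonal. Complete them to an orthogonal basis by a vector $v_4$ of the same length, and put $\xi=2\cos\varphi$. Both antiprisms exist, so $|\xi|<1$. From $\sum z(v_j)^2=0$ we get $z(v_4)=r\omega$, where $\omega$ is real and $\omega^2=1-\xi^2$.

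Consider a small cell with a face of the form $(\pm v_1,\pm v_2,\pm v_3)$. It has finitely many possible positions relative to this basis. So we may write each of its vertices as
$$(\alpha-\beta)v_1+(\alpha+\beta)v_2+\lambda v_3+\mu v_4,\qquad 2\alpha^2+2\beta^2+\lambda^2+\mu^2=1,$$
with real constant coefficients. Since $r'^2/r^2=1-\xi^2/2$, (2) says that
$$(\alpha\xi+\lambda+\mu\omega)^2+\beta^2(4-\xi^2)\quad\text{equals}\quad1\ \text{ or }\ 1-\xi^2/2 .$$
Now $\xi$ is nonconstant and $\omega\notin\mathbb C(\xi)$. Comparing coefficients gives $\alpha\lambda=\alpha\mu=\lambda\mu=0$, then $\alpha^2=\beta^2$, and then $\mu^2\in\{0,\frac12\}$. If $\mu\ne0$, the other coefficients vanish and $\mu^2=1$, a contradiction. So $\mu=0$, and the vertex is one of $\pm v_1,\pm v_2,\pm v_3$.

It follows that $F$ is centered at the origin and has all six of these vertices. It is an octahedron or a tetrahemihexahedron, and in either case has the face $(v_1,-v_2,-v_3)$. The $z$-coordinates of this triangle are distinct. So are its $y$-coordinates $y_0,-y_0,-y_1$, because the $y_j$ form a rectangle. Hence none of its edges is parallel to $\Pi$ or $\Pi'$, and by Lemma 4.1 the neighbor across it is small.

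By the previous computation, this neighbor also lies in the span of $v_1,v_2,v_3$. That is the hyperplane of $F$, contrary to Definition 2.1. ∎

## 5 Conclusion

### 5.1 Results

By Theorems 4.5 and 4.6, there is an $N$ such that every uniform 4-polytope having a face with more than $N$ sides is a duoprism or an antiprismatic prism. By Theorem 3.10, only finitely many have no such face. This proves Theorem 1.1.

The proof gives no numerical bound on the number of exceptions. In particular, it does not decide whether the current list of examples is complete.

### 5.2 Generalizations

One might expect products to account for all infinite families in every dimension. We show that this already fails in dimension 5. The construction is a *blend*, in which polytopes are joined by deleting shared facets. Blending is a standard device of Bowers and Olshevsky. We know of no published account of this particular family.

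*Proof of Theorem 1.2.* Let $n\ge4$ and $\varphi=\pi/n$, and take $r,h$ from (1). Consider the $4n^2$ points
$$\big(re^{ij\varphi},\ re^{ik\varphi},\ (-1)^{j+k}h/2\big)\in\mathbb C^2\times\mathbb R,\qquad j,k\in\mathbb Z/2n\mathbb Z.$$
Those with $k\equiv\varepsilon\pmod 2$ are the vertices of a convex polytope $Q_\varepsilon$, the product of $A(\varphi)$ and an $n$-gon. Those with $j\equiv\delta\pmod 2$ give a congruent polytope $Q'_\delta$. The points satisfying both conditions form a duoprism $B_{\delta\varepsilon}$, which is a facet of both. The four duoprisms have disjoint vertex sets.

Delete these four facets, and glue what remains of the four boundary complexes along the boundaries of the $B_{\delta\varepsilon}$. Above a glued element, the new section is the connected sum of the two old sections along a facet. Every ridge thus lies in two facets, and all required sections are connected. Elements with the same vertex set have been identified.

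The only new pairs of adjacent facets meet in the product of an edge $e$ and an $n$-gon. One facet of such a pair projects onto $e$ in the corresponding coordinate plane, and the other projects onto a triangle. Their hyperplanes therefore differ, and we have a 5-polytope.

Its facets are duoprisms and antiprismatic prisms. Rotating either coordinate plane by $\varphi$ while negating the last coordinate is a symmetry. These symmetries act transitively on the vertices, so the polytope is uniform.

Finally, the edges of a product split into two nonempty, mutually orthogonal classes. Call an edge slanted if it changes the last coordinate. No slanted edge of a $Q_\varepsilon$ is orthogonal to a slanted edge of a $Q'_\delta$, so all slanted edges would lie in one class. Every other edge lies in a triangle with a slanted edge, and so would lie in that class too. Hence the polytope is not a product. ∎

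It remains to find all the infinite families in dimensions five and above. We also do not know whether Theorem 3.10 holds in every dimension.

## References

[1] F. Beukers and C. J. Smyth, *Cyclotomic points on curves*, in Number Theory for the Millennium I, A K Peters, 2002, 67–85.

[2] R. Connelly, I. Sabitov and A. Walz, *The bellows conjecture*, Beiträge Algebra Geom. 38 (1997), 1–10.

[3] J. H. Conway and M. J. T. Guy, *Four-dimensional Archimedean polytopes*, Proc. Colloquium on Convexity, Copenhagen, 1965, 38–39.

[4] H. S. M. Coxeter, M. S. Longuet-Higgins and J. C. P. Miller, *Uniform polyhedra*, Philos. Trans. Roy. Soc. London Ser. A 246 (1954), 401–450.

[5] C. Hill, *The complete set of noble polyhedra*, arXiv:2607.28711.

[6] A. Liu, *The Stars Above Us: Regular and Uniform Polytopes up to Four Dimensions*, thesis, Harvard University.

[7] P. McMullen and E. Schulte, *Abstract Regular Polytopes*, Cambridge University Press, 2002.

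[8] M. Möller, *Vierdimensionale Archimedische Polytope*, dissertation, Universität Hamburg, 2004.

[9] L. Rastanawi and G. Rote, *Towards a geometric understanding of the 4-dimensional point groups*, arXiv:2205.04965.

[10] M. Self, *Convex polytopes with regular 2-faces: infinite families and finitely many exceptions*, arXiv:2612.03237.

[11] J. Skilling, *The complete set of uniform polyhedra*, Philos. Trans. Roy. Soc. London Ser. A 278 (1975), 111–135.

[12] S. P. Sopov, *A proof of the completeness of the list of elementary homogeneous polyhedra*, Ukrain. Geom. Sb. 8 (1970), 139–156.
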